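\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem*{ThmI}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sact}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\jv}{\mathfrak{v}}
\newcommand{\jw}{\mathfrak{w}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title[Non-Differentiable Causal Variational Principles]{Field Equations and Hamiltonian Time Evolution for Non-Differentiable Causal Variational Principles}
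\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In order to treat non-differentiable Lagrangians, Kleiner derived field equations to second order which contain stochastic terms. He showed that the symplectic form is conserved on macroscopic regions if symmetric derivatives average to zero. We remove the restriction on the order, the stochastic terms and the averaging hypothesis. For Lipschitz-continuous Lagrangians, every family of minimizers carries a selection of subgradients for which the field equations hold to all orders and the symplectic form is conserved exactly. For continuous Lagrangians, including the causal Lagrangian in any spin dimension, the same is true in the limit where an arbitrary smoothing is removed. The exact statement fails for every H\"older exponent below one. Finally, we disprove the averaging hypothesis by explicit minimizers, one of them for the causal action principle itself.
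\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A causal fermion system encodes space-time and its matter content in a single measure $\rho$ on a set $\F$ of linear operators (see~\cite{intro}). This measure is required to minimize the action
\[ \Sact(\rho)=\int_\F\int_\F \L(x,y)\,d\rho(x)\,d\rho(y) \]
at fixed total volume, and its support $M$ plays the role of space-time. If $\F$ is allowed to be any smooth manifold and $\L$ any symmetric non-negative function, one speaks of a \emph{causal variational principle}. For a suitable constant $\nu$, a minimizer satisfies the Euler-Lagrange (EL) equations
\begin{equation}\label{EL}
\ell|_M\equiv\inf_\F\ell=0\,,\qquad\text{where}\quad \ell(z):=\int_M\L(z,y)\,d\rho(y)-\frac\nu2\,.
\end{equation}

The Lagrangians of physical interest are not differentiable on the light cone. Our goal is to determine what becomes of the field equations and of their Hamiltonian structure in this situation. We work in two settings, the \emph{continuous setting} and the \emph{Lipschitz-continuous setting}, named after the regularity of $\L$. If $M$ is not compact, each of them includes an integrability condition at infinity.

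\subsection{Stochastic Correction Terms}
The dynamics is obtained by studying families of minimizers
\begin{equation}\label{family}
\rho_\tau=(F_\tau)_*(f_\tau\,\rho)\,,
\end{equation}
where $f_\tau$ is a weight function and $F_\tau$ maps $\F$ to itself. In directions in which the Lagrangian is differentiable, the theory is well developed. Finster and Kleiner~\cite{jet} derived linearized field equations and a conserved symplectic form $\sigma_\Omega$. The higher orders are treated in~\cite{perturb}, and a hierarchy of conserved surface layer integrals $I_m^\Omega$ is found in~\cite{osi}. More recent developments either restrict attention to subspaces of differentiability~\cite{banach} or assume a smooth Lagrangian~\cite{Lcalc}.

To our knowledge, the only treatment of the remaining directions is Chapter~5 of Kleiner's thesis~\cite{K}. It is based on the symmetric derivative $\tilde D_w=\frac12(D_w^+-D^+_{-w})$, where $D^+$ is the one-sided directional derivative. The main result~\cite[Theorem~5.6.4]{K} gives field equations to second order. They involve the first two of the terms
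\begin{equation}\label{chi}
\chi^{(p)}(x)=\frac12\,\frac{d^+}{ds}\,\frac{d^p}{d\tau^p}\,f_\tau(x)\Big(\ell_\tau\big(F_\tau(\Phi_s(x))\big)-\ell_\tau\big(F_\tau(\Phi_{-s}(x))\big)\Big)\Big|_{s=\tau=0},
\end{equation}
which are interpreted as stochastic corrections. Here $\ell_\tau$ belongs to $\rho_\tau$, and $\Phi$ is the flow of a test vector field $w$. A source term also appears in the conservation law for the symplectic form~\cite[Theorem~5.5.1]{K}. Conservation is recovered in~\cite[Proposition~5.5.2]{K} under the hypothesis that \emph{symmetric derivatives vanish macroscopically}, meaning that
\begin{equation}\label{hyp}
\int_\Omega\tilde D_w\ell\;d\rho=0\qquad\text{for all $w$ and all macroscopic regions $\Omega$.}
\end{equation}
In~\cite[Chapter~6]{K} it is asked what happens at higher orders, and whether~\eqref{hyp} can be proved or disproved for minimizers. We point out that the regularity assumptions made in~\cite[Chapter~5]{K} in fact exclude kinks of the Lagrangian (Remark~\ref{remassume}).

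\subsection{Field Equations and Hamiltonian Time Evolution}
At a kink of $\L$, the force between two points is not determined by their positions. The symmetric derivative prescribes a value for it. We instead let the variational principle choose this value. A \emph{stress} is a family of covectors $\xi_\tau(x,y)$ such that $(\xi_\tau(x,y),\xi_\tau(y,x))$ is a generalized gradient of $\L$ at $(F_\tau(x),F_\tau(y))$, and such that the chain rule holds along the family (Definition~\ref{defstress}). It agrees with $D_1\L$ wherever $\L$ is continuously differentiable. For a jet $\jw=(c,w)$, consisting of a function and a vector field, we set $\nabla^\xi_{1,\jw}\L=c\,\L+\la\xi,w\ra$. Our main result is the following (Theorems~\ref{thmfield} and~\ref{thmham}).

\begin{ThmI}
In the Lipschitz-continuous setting, every family of minimizers~\eqref{family}, with any number of parameters, has a stress $\xi$ such that
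\begin{equation}\label{allorders}
\partial_\tau^\alpha\bigg(f_\tau(x)\Big(\int_M\nabla^\xi_{1,\jw}\L\big(F_\tau(x),F_\tau(y)\big)\,f_\tau(y)\,d\rho(y)-c\,\frac\nu2\Big)\bigg)=0
\end{equation}
for every jet $\jw$, every multi-index $\alpha$ and almost every $x\in M$. The symplectic form $\sigma_\Omega$ and all the integrals $I^\Omega_m$ formed with this stress vanish for every relatively compact Borel set $\Omega\subset M$.
\end{ThmI}

Thus there is no stochastic term at any order, and the time evolution is Hamiltonian on all scales. No semi-derivatives of $\L$ are assumed to exist. Accordingly, derivatives in $\tau$ are taken in the distributional sense. For finite space-times in spin dimension one, they are classical on an open dense set of parameters (Proposition~\ref{prpcone}).

The theorem does not extend to H\"older continuous Lagrangians (Section~\ref{sechoelder}). What does extend is the following statement (Theorem~\ref{thmcont} and Corollary~\ref{corlayer}), which covers the causal Lagrangian in every spin dimension.

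\begin{ThmI}
In the continuous setting, let $\L_k$ be any sufficiently accurate smooth symmetric approximations of $\L$. Then every family of minimizers is a limit of families for which the field equations and conservation laws of $\L_k$ hold up to errors tending to zero. Moreover, $\sigma_\Omega$ vanishes exactly whenever $\L$ is Lipschitz in the surface layer of $\Omega$, regardless of its singularities inside $\Omega$.
\end{ThmI}

In spin dimension at least two, the surface layer may contain pairs whose operator product has highly degenerate eigenvalues. For such surface layers we obtain only the limiting statement.

\subsection{Symmetric Derivatives Do Not Vanish Macroscopically}
The change from $\tilde D$ to a stress cannot be avoided (Theorems~\ref{thmsphere} and~\ref{thmocta}).

\begin{ThmI}
The causal variational principle on the sphere has a family of minimizers for which $\chi^{(p)}(x)\neq0$ for all $p\geq1$ and all $x\in M$, and for which the symplectic form of\/~\cite{K} is not conserved. The hypothesis~\eqref{hyp} fails for every non-empty region, both in this example and for a minimizer of the causal action principle with trace and boundedness constraints.
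\end{ThmI}

In spin dimension one, the terms~\eqref{chi} come from the deviation of a Lagrange multiplier on the light cone from the value $\frac12$ (Proposition~\ref{prpcone}). The stochastic fields in the collapse model of~\cite{collapse} have a different origin and are not affected by our results.

We finally comment on the methods. The passage from field equations to surface layer integrals is that of~\cite{jet,osi}. Selecting subgradients and deriving optimality conditions from Ekeland's principle are standard in non-smooth analysis~\cite{clarke,ekeland}. The chain rule condition is related to~\cite{ADM,BP}. Multipliers enter the symplectic structure in a similar way in constrained mechanics~\cite{LS}, and the word ``stress'' is borrowed from tensegrity frameworks~\cite{RW}. The point specific to our problem is that Ekeland's principle is applied to the whole family at once. This makes it possible to reparametrize the family inside $\Omega$ only, and it yields the chain rule for arbitrary Lipschitz functions.

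The paper is organized as follows. Section~\ref{secprelim} contains the preliminaries. The continuous and the Lipschitz-continuous setting are treated in Sections~\ref{seccont} and~\ref{seclip}. Section~\ref{seccfs} applies the results to causal fermion systems, Section~\ref{secex} gives the counterexamples to~\eqref{hyp}, and Section~\ref{secout} lists open questions.

\section{Preliminaries}\label{secprelim}

\subsection{Families of Critical Measures}
Let $\F$ be a smooth manifold, realized as a closed submanifold of $\R^N$. We measure distances in $\R^N$ and identify covectors with tangent vectors. Let $\L:\F\times\F\to\R_0^+$ be symmetric and continuous, and let $\rho$ be a Radon measure with support $M$. As in~\cite{jet,K}, a measure is a \emph{minimizer} if the action does not decrease when one adds a signed measure of finite total variation and total volume zero, the sum being again positive. Minimizers satisfy~\eqref{EL}; see~\cite[Lemma~2.3]{jet}.

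The parameter $\tau$ ranges over the cube $\Lambda=(-\frac12,\frac12)^l$. In~\eqref{family} we assume that $f\in C^\infty(\Lb\times\F,\R^+)$ and $F\in C^\infty(\Lb\times\F,\F)$. Following~\cite{osi,K}, we keep $\nu$ fixed along the family. The \emph{continuous setting} is defined by the condition that
\begin{equation}\label{elltau}
\ell_\tau(z):=\int_M\L\big(z,F_\tau(y)\big)\,f_\tau(y)\,d\rho(y)-\frac\nu2\quad\text{is finite and continuous on $\Lb\times\F$.}
\end{equation}
This is automatic if $M$ is compact. It is also automatic if the $F_\tau$ are diffeomorphisms and $\L$ has compact range (that is, for $x$ in a compact set, $\L(x,\cdot)$ vanishes outside a fixed compact set). We often omit the index $\tau$ and write $Fx$ for $F_\tau(x)$.

Let $K\subset M$ be compact. A \emph{displacement in $K$} is a Borel map $G:M\to\F$ with $G=F_\tau$ outside $K$ and $\sup|G-F_\tau|\leq1$. It changes the action by
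\[ \delta\Sact_\tau(G)=\iint_{M\times M}\big(\L(Gx,Gy)-\L(Fx,Fy)\big)\,f(x)\,f(y)\,d\rho(x)\,d\rho(y)\,. \]
The integrand vanishes unless $x\in K$ or $y\in K$, so the integral converges absolutely by~\eqref{elltau}.

\begin{Def}\label{defcrit}
The family~\eqref{family} is \textbf{critical} if the following holds.
\begin{itemize}
\item[(c1)] $\ell_\tau(F_\tau(x))=0$ for all $\tau\in\Lb$ and $x\in M$.
\item[(c2)] For every compact $K\subset M$ and every $\varepsilon>0$ there is $r>0$ such that $\delta\Sact_\tau(G)\geq-\varepsilon\sup|G-F_\tau|$ for all $\tau$ and all displacements in $K$ with $\sup|G-F_\tau|\leq r$.
\end{itemize}
\end{Def}

Every family of minimizers is critical. Indeed, (c1) is part of the EL equations, and $\delta\Sact_\tau(G)\geq0$ because $G_*(f_\tau\rho)$ is an admissible competitor. For smooth $\L$ and compact $M$, criticality is equivalent to the weak EL equations of~\cite{jet}. All our general results are proved for critical families.

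\subsection{Surface Layer Integrals}\label{secosi}
Let $\dd$ denote the exterior derivative on $\Lambda$. Given covectors $\xi_\tau(x,y)\in T^*_{F_\tau(x)}\F$, we introduce for $x,y\in M$ the following forms on $\Lambda$ of degree zero, one and two:
\begin{align*}
L(x,y)&=f(x)\,\L(Fx,Fy)\,f(y)\,,\\
\theta(x,y)&=\L(Fx,Fy)\,f(y)\,\dd f(x)+f(x)\,f(y)\,\la\xi(x,y),\dd F(x)\ra\,,\\
\sigma(x,y)&=-\dd\theta(x,y)\,.
\end{align*}
For a Borel set $\Omega\subset M$ we set
\begin{align}
I_\Omega&=\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\,\big(\theta(x,y)-\theta(y,x)\big)-\frac\nu2\int_\Omega\dd f(x)\,d\rho(x)\,,\label{Idef}\\
\sigma_\Omega&=\int_\Omega d\rho(x)\int_{M\setminus\Omega}d\rho(y)\;\sigma(x,y)\,.\label{sigmadef}
\end{align}
All forms are distributions in $\tau$, which are tested before integrating over $x$ and $y$. For a one-form $\omega$ and $Y\in C_c^\infty(\Lambda,\R^l)$ we write $\omega[Y]=\int_\Lambda\omega(Y)\,d\tau$.

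Suppose that $\L$ is smooth and $\xi=D_1\L$. Let $\partial_{1,i}$ and $\partial_{2,i}$ denote the $\tau_i$-derivatives acting on the factors which depend on $x$ and $y$, respectively. Then
\[ \theta_i=\partial_{1,i}L\,,\qquad\sigma_{ij}=(\partial_{1,i}\partial_{2,j}-\partial_{1,j}\partial_{2,i})\,L\,. \]
Thus $\sigma_\Omega$ is the symplectic form of~\cite{jet}, evaluated on the jets which generate the family. Moreover, $\partial_j^{m-1}(I_\Omega)_i$ is the conserved integral $I^\Omega_m$ of~\cite[Theorem~3.1]{osi}. The chain rule gives
\begin{equation}\label{recip}
\theta(x,y)+\theta(y,x)=\dd L(x,y)\,.
\end{equation}

Whenever~\eqref{recip} holds, smooth or not, $\sigma(x,y)$ is anti-symmetric in $x$ and $y$. Provided that the integrals converge absolutely, it follows that
\begin{equation}\label{consequences}
\sigma_\Omega=-\tfrac12\,\dd I_\Omega\qquad\text{and}\qquad\sigma_{\Omega_2}-\sigma_{\Omega_1}=\sigma_{\Omega_2\setminus\Omega_1}\quad\text{for $\Omega_1\subset\Omega_2$.}
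\end{equation}
If $\Omega_1$ and $\Omega_2$ are the pasts of two Cauchy surfaces, the equation $\sigma_{\Omega_1}=\sigma_{\Omega_2}$ is what is called \emph{Hamiltonian time evolution} in~\cite{jet,K}.

\begin{Remark}\label{remassume}
In~\cite[Assumption~5.1.2]{K}, the iterated semi-derivatives $D^+_{1,v}D^+_{1,u}\L$ are required to exist for all vector fields $u$ and $v$. If they are finite, then $h(s)=\L(\Phi_s(x),y)$ is continuous, and its right derivative has finite one-sided derivatives everywhere. The right derivative is therefore continuous, which implies $h\in C^1$. Hence this assumption rules out every Lagrangian with a kink, and we do not make it. The expressions~\eqref{chi} and~\eqref{hyp} can be meaningful without it, as in Section~\ref{secex}.
\end{Remark}

\section{The Continuous Setting}\label{seccont}

For maps $h:\Lb\times M\to\R^N$ which are continuous in $\tau$ we use the norm
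\[ \|h\|=\sup_{x\in M}\;\max_{|\alpha|\leq2}\;\|\partial_\tau^\alpha h(\cdot,x)\|_{L^\infty(\Lambda)}\,. \]
Suppose that we are given a smooth Lagrangian $\L_k$, a map $F^k$ and a compact set $M_k\subset M$. We then write $\ell^k$, $L^k$, $\theta^k$, $I^k_\Omega$ and $\sigma^k_\Omega$ for the objects of Section~\ref{secprelim} formed with $\L_k$, $F^k$, $f$, $\rho|_{M_k}$ and $\xi^k(x,y):=D_1\L_k(F^kx,F^ky)$.

\begin{Thm}\label{thmcont}
For every critical family there are compact sets $M_k\subset M$ and $C_k\subset\F$ and numbers $0<\delta_k\leq1/k$ with the following properties. Every compact subset of $M$ lies in $M_k$ for large $k$. For any smooth symmetric functions $\L_k$ with $|\L_k-\L|\leq\delta_k$ on $C_k\times C_k$, there are Borel maps $F^k:\Lb\times M\to\F$ with
\[ \|F^k-F\|\leq1/k\qquad\text{and}\qquad F^k(\Lb\times M_k)\subset C_k \]
such that, for every relatively compact Borel set $\Omega\subset M$:
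\begin{itemize}
\item[(a)] The functions $e_k(\tau,x):=\ell^k_\tau(F^k_\tau(x))$ tend to zero uniformly on $\Lb\times\Omega$.
\item[(b)] For every smooth $\tau$-dependent vector field $w$ with compact support in $\Lambda\times\F$,
\[ \int_\Lambda d\tau\int_\Omega f_\tau(x)\,(D_{w_\tau}\ell^k_\tau)\big(F^k_\tau(x)\big)\,d\rho(x)\longrightarrow0\,. \]
\item[(c)] $I^k_\Omega\to0$ and $\sigma^k_\Omega\to0$ as distributions on $\Lambda$.
\end{itemize}
\end{Thm}

Distributional convergence is preserved under differentiation, so (a) and (b) give the field equations to all orders in the limit. By~(c) and~\eqref{consequences}, $\sigma^k_{\Omega_2}-\sigma^k_{\Omega_1}\to0$ whenever $\Omega_1\subset\Omega_2$ differ by a relatively compact set. In particular, if the symplectic form has a limit on one Cauchy surface, then it has the same limit on all Cauchy surfaces which differ from it in this way.

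We use Ekeland's principle~\cite{ekeland} in the following form. Let $E$ be lower semi-continuous and bounded below on a complete metric space, let $G_0$ be a point and $\varepsilon>0$. Then there is a point $G$ with $E(G)\leq E(G_0)$ and $E(G')\geq E(G)-\varepsilon\operatorname{dist}(G,G')$ for all $G'$.

\begin{proof}[Proof of Theorem~\ref{thmcont}]
Let $(K_k)$ be an increasing sequence of compact subsets of $M$ whose interiors in $M$ cover $M$. For compact $K\subset M$, let $C(K)$ be the compact set of all points of $\F$ at distance at most one from $F(\Lb\times K)$.

\emph{Step 1: Choice of the constants.} Fix $k$ and set $K=K_k$ and $\varepsilon=1/k$. Choose $r\leq1$ according to~(c2). Let $X$ be the set of Borel maps $G:\Lb\times M\to\F$ with $G=F$ for $x\notin K$ and $\|G-F\|\leq r$. We endow $X$ with the metric $\sup|G-G'|$. Since $\|\cdot\|$ is lower semi-continuous under uniform convergence, $X$ is complete.

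For $G\in X$ and $x\in K$,
\[ \int_M\L(Gx,Gy)\,f(y)\,d\rho(y)-\frac\nu2=\ell_\tau(Gx)+\int_K\big(\L(Gx,Gy)-\L(Gx,Fy)\big)f(y)\,d\rho(y)\,. \]
By~(c1) and uniform continuity on compact sets, we can decrease $r$ so that this expression is bounded in absolute value by $\varepsilon$.

Next, choose $0<\eta\leq\varepsilon$ with $2\eta\sup_\tau\int_Kf_\tau\,d\rho\leq\varepsilon^2r/4$. By~\eqref{elltau}, the integrals $\int_{M\setminus K_j}\L(z,Fy)f(y)\,d\rho(y)$ are continuous in $(\tau,z)$, and they decrease to zero as $j\to\infty$. By Dini's theorem there are a compact $M_k\supset K$ and $0<\delta_k\leq1/k$ with
\begin{equation}\label{tail}
\int_{M\setminus M_k}\L(z,Fy)\,f(y)\,d\rho(y)+\delta_k\int_{M_k}f\,d\rho\leq\eta\qquad\text{on $\Lb\times C(K)$.}
\end{equation}
We set $C_k=C(M_k)$. Then any choice of $F^k\in X$ gives $|e_k|\leq2/k$ on $\Lb\times K$, which proves~(a).

\emph{Step 2: Construction of $F^k$.} On $X$ we consider the functionals
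\begin{align*}
J(G)&=\frac12\int_\Lambda\delta\Sact_\tau(G_\tau)\,d\tau\,,\\
J_k(G)&=\frac12\int_\Lambda d\tau\iint_{M_k\times M_k}\big(\L_k(Gx,Gy)-\L_k(Fx,Fy)\big)f(x)f(y)\,d\rho(x)\,d\rho(y)\,.
\end{align*}
By symmetry, both can be written as integrals over $x\in K$, with the weight $\frac12$ for $y\in K$ and the weight one for $y\notin K$. Hence~\eqref{tail} gives $|J_k-J|\leq\varepsilon^2r/4$. Moreover, $J(G)\geq-\frac\varepsilon2\|G-F\|$ by~(c2).

The functional $E(G)=J_k(G)+\varepsilon\|G-F\|$ is lower semi-continuous and bounded below, and $E(F)=0$. Let $F^k$ be the point given by Ekeland's principle with $G_0=F$. Then
\[ 0\geq E(F^k)\geq-\frac{\varepsilon^2r}4+\frac\varepsilon2\,\|F^k-F\|\,,\qquad\text{so that}\qquad\|F^k-F\|\leq\frac{\varepsilon r}2\,. \]
Now let $G^t$ be a curve of Borel maps into $\F$ with $G^0=F^k$, which agree with $F$ for $x\notin K$. Assume that for small $|t|$,
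\begin{equation}\label{curve}
\|G^t-F\|\leq\|F^k-F\|+c\,|t|\qquad\text{and}\qquad\sup|G^t-F^k|\leq c\,|t|\,.
\end{equation}
Then $G^t\in X$ for small $|t|$, and Ekeland's inequality gives $J_k(G^t)\geq J_k(F^k)-2c\,|t|/k$. Consequently, if the derivative exists,
\begin{equation}\label{slope}
\Big|\frac d{dt}J_k(G^t)\big|_{t=0}\Big|\leq\frac{2c}k\,.
\end{equation}

\emph{Step 3: Two variations.} Let $k$ be so large that $\Omega\subset K_k$. In both variations we set $G^t=F^k$ for $x\notin\Omega$. Note that for $x\in\Omega$, the maps $F^k(\cdot,x)$ are bounded in $W^{2,\infty}(\Lambda)$, uniformly in $x$ and $k$.

First, for $x\in\Omega$ let $G^t_\tau(x)$ be the image of $F^k_\tau(x)$ under the time-$t$ flow of $w_\tau$. After extending $w$ to $\Lambda\times\R^N$ with compact support, this flow has the form $z+tH(t,\tau,z)$ with $H$ smooth. Hence $\|G^t-F^k\|\leq c\,|t|$ with $c$ independent of $k$. By the symmetry of $\L_k$, the derivative in~\eqref{slope} is the integral in~(b). This proves~(b).

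Second, let $\Psi_t$ be the flow of a vector field $Y\in C_c^\infty(\Lambda,\R^l)$, and set $G^t(\tau,x)=F^k(\Psi_t(\tau),x)$ for $x\in\Omega$. For these $x$,
\[ G^t-F=(F^k-F)\circ\Psi_t+(F\circ\Psi_t-F)\,. \]
Since $\Psi_t=\mathrm{id}+O(t)$ in $C^2$, the chain rule bounds the norm of the first summand by $(1+c'|t|)\,\|F^k-F\|$. The second summand is $O(t)$ in norm because $F$ is smooth. The bound on the first $\tau$-derivatives of $F^k$ gives $\sup|G^t-F^k|=O(t)$. Thus~\eqref{curve} holds with $c$ independent of $k$, and~\eqref{slope} yields
\begin{equation}\label{inner}
\int_\Lambda d\tau\int_\Omega f(x)\,\big\la D\ell^k_\tau(F^kx),\,\partial_YF^k(x)\big\ra\,d\rho(x)\longrightarrow0\,.
\end{equation}

\emph{Step 4: The conservation laws.} The integrand $\theta^k(x,y)-\theta^k(y,x)$ of $I^k_\Omega$ is anti-symmetric, so we may extend the $y$-integration to all of $M_k$. By~\eqref{recip} this integrand equals $2\theta^k(x,y)-\dd L^k(x,y)$. Furthermore,
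\begin{align*}
\int_{M_k}\theta^k(x,y)\,d\rho(y)&=\Big(e_k+\frac\nu2\Big)\,\dd f(x)+f(x)\,\big\la D\ell^k_\tau(F^kx),\dd F^k(x)\big\ra\,,\\
\int_{M_k}L^k(x,y)\,d\rho(y)&=\Big(e_k+\frac\nu2\Big)\,f(x)\,.
\end{align*}
After testing with $Y$, the terms involving $\nu$ add up to $\frac\nu2\dv(fY)$, whose integral over $\Lambda$ vanishes. We are left with
\[ I^k_\Omega[Y]=\int_\Lambda d\tau\int_\Omega\Big(e_k\,\big(2\,\partial_Yf+f\dv Y\big)+2f\,\big\la D\ell^k_\tau(F^kx),\partial_YF^k(x)\big\ra\Big)\,d\rho(x)\,. \]
This tends to zero by~(a) and~\eqref{inner}. Finally, $\sigma^k_\Omega=-\frac12\dd I^k_\Omega\to0$.
\end{proof}

\section{The Lipschitz-Continuous Setting}\label{seclip}

\subsection{Stresses}
Let $\mathscr U$ be the open set of all $(\tau,x,y)\in\Lb\times M\times M$ such that $\L$ is Lipschitz near $(F_\tau(x),F_\tau(y))$. At such a point, Clarke's \emph{generalized gradient} $\partial\L$ is the convex hull of all limits of gradients taken at nearby points of differentiability. It is compact and depends upper semi-continuously on the point~\cite[Chapter~2]{clarke}.

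\begin{Def}\label{defstress}
A \textbf{stress} is a measurable map $\xi$ on $\mathscr U$ such that, almost everywhere with respect to $d\tau\,d\rho\,d\rho$,
\begin{itemize}
\item[(s1)] $\big(\xi(x,y),\xi(y,x)\big)\in\partial\L(Fx,Fy)$,
\item[(s2)] $\dd\big(\L(Fx,Fy)\big)=\la\xi(x,y),\dd F(x)\ra+\la\xi(y,x),\dd F(y)\ra$.
\end{itemize}
\end{Def}

Condition (s2) implies~\eqref{recip} on $\mathscr U$.

\begin{Def}
Let $A,B\subset M$ be Borel sets, with $A$ relatively compact. The Lagrangian is \textbf{Lipschitz on $A\times B$} if there are $r>0$ and a $\rho$-integrable function $g:B\to\R_0^+$ such that
\[ f_\tau(y)\,\Lip\big(\L|_{B_r(F_\tau(x),F_\tau(y))}\big)\leq g(y)\qquad\text{for all $\tau\in\Lb$, $x\in A$, $y\in B$.} \]
In the \textbf{Lipschitz-continuous setting} we assume, in addition to~\eqref{elltau}, that $\L$ is Lipschitz on $K\times M$ for every compact $K\subset M$.
\end{Def}

For a locally Lipschitz Lagrangian, this holds automatically in the two situations mentioned after~\eqref{elltau}. The next proposition needs only the continuous setting.

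\begin{Prp}\label{prplimit}
For every critical family, the functions $\L_k$ in Theorem~\ref{thmcont} can be chosen such that the following holds along a subsequence. There is a stress $\xi$ with
\[ \chi_{M_k}(y)\,f(y)\,\xi^k(x,y)\rightharpoonup f(y)\,\xi(x,y)\qquad\text{weakly in $L^1(\Lambda\times A\times B)$} \]
whenever $\L$ is Lipschitz on $A\times B$.
\end{Prp}

\begin{proof}
Let $\pi$ be the nearest point projection onto $\F$, which is smooth on a neighborhood of $\F$. Near $C_k\times C_k$ we define $\L_k$ by convolving $\hat\L=\L\circ(\pi\times\pi)$ with a symmetric product mollifier of width $h_k\leq1/k$. We extend it by a symmetric cutoff. If $h_k$ is small enough, then on $C_k\times C_k$ we have $|\L_k-\L|\leq\delta_k$ and
\begin{equation}\label{gradbound}
|D\L_k(z)|\leq2\,\Lip\big(\L|_{B_{1/k}(z)}\big)\,.
\end{equation}
Suppose that $z_k\in C_k\times C_k$ converges to a point $z$ near which $\L$ is Lipschitz. Then $D\L_k(z_k)$ is the tangential part of an average of gradients of $\hat\L$ at points which tend to $z$. Since $\partial\hat\L(z)=\partial\L(z)$, all accumulation points of $D\L_k(z_k)$ lie in $\partial\L(z)$.

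By~\eqref{gradbound}, the $\xi^k$ are eventually bounded on every compact subset of $\mathscr U$. A diagonal subsequence converges weak-$*$ in $L^\infty$ on each of these subsets to a limit $\xi$. Set $\zeta^k=(\xi^k(x,y),\xi^k(y,x))=D\L_k(F^kx,F^ky)$. For every $e\in\R^{2N}$ we have pointwise on $\mathscr U$
\[ \limsup_{k\to\infty}\,\la\zeta^k,e\ra\leq\max\big\{\la\zeta,e\ra\;\big|\;\zeta\in\partial\L(Fx,Fy)\big\}\,. \]
By Fatou's lemma, the weak limit satisfies the same bound almost everywhere. Letting $e$ run through a countable dense set gives~(s1), because $\partial\L$ is closed and convex.

The ordinary chain rule gives
\[ \dd\big(\L_k(F^kx,F^ky)\big)=\la\xi^k(x,y),\dd F^k(x)\ra+\la\xi^k(y,x),\dd F^k(y)\ra\,. \]
Locally on $\mathscr U$, the functions $\L_k(F^kx,F^ky)$ converge uniformly to $\L(Fx,Fy)$, which is Lipschitz in $\tau$. Moreover, $\dd F^k\to\dd F$ uniformly. Testing with products of a smooth function of $\tau$ and characteristic functions of $x$ and $y$, we obtain~(s2) in the limit.

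Finally, let $\L$ be Lipschitz on $A\times B$. For compact $K\subset M$, the set $\Lambda\times A\times(B\cap K)$ is relatively compact in $\mathscr U$, so we have weak convergence there. By~\eqref{gradbound}, $\chi_{M_k}(y)f(y)\,|\xi^k|\leq2g(y)$ for large $k$. Hence the contribution of $B\setminus K$ is uniformly small if $K$ is large.
\end{proof}

\subsection{The Field Equations to All Orders}

\begin{Thm}\label{thmfield}
In the Lipschitz-continuous setting, every critical family has a stress with
\begin{equation}\label{balance}
\int_M\xi_\tau(x,y)\,f_\tau(y)\,d\rho(y)=0\qquad\text{for almost all $(\tau,x)$.}
\end{equation}
Consequently, for almost every $x\in M$, the field equations~\eqref{allorders} hold as distributions in $\tau$, for all multi-indices $\alpha$ and all smooth jets $\jw=(c,w)$. The jets may depend on $\tau$ and are evaluated at $F_\tau(x)$.
\end{Thm}

\begin{proof}
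Let $\xi$ be the stress of Proposition~\ref{prplimit}. We have
\[ (D_w\ell^k_\tau)(F^kx)=\int_{M_k}\big\la\xi^k(x,y),w(F^kx)\big\ra\,f(y)\,d\rho(y)\,, \]
and $w(F^kx)\to w(Fx)$ uniformly. Passing to the limit in Theorem~\ref{thmcont}~(b) gives
\[ \int_\Lambda d\tau\int_\Omega f(x)\,\Big\la\int_M\xi(x,y)\,f(y)\,d\rho(y),\;w_\tau(Fx)\Big\ra\,d\rho(x)=0\,. \]
We choose $w$ as a test function of $\tau$ times the tangential part of a constant vector, cut off away from $F(\Lb\times\overline\Omega)$. As $\Omega$ is arbitrary, \eqref{balance} follows. By~\eqref{balance} and~(c1), the function differentiated in~\eqref{allorders} vanishes for almost all $\tau$. Hence so do all its distributional derivatives.
\end{proof}

For smooth $\L$ and one parameter, the case $\alpha=1$ of~\eqref{allorders} gives the linearized field equations of~\cite{jet}, and $\alpha=2$ gives their quadratic correction.

\subsection{The Symplectic Form and Hamiltonian Time Evolution}

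\begin{Thm}\label{thmham}
In the Lipschitz-continuous setting, consider a family satisfying~{\rm(c1)} together with any stress satisfying~\eqref{balance}. Then for every relatively compact Borel set $\Omega\subset M$,
\[ I_\Omega=0\qquad\text{and}\qquad\sigma_\Omega=0\,. \]
In particular, all the integrals $I_m^\Omega$ vanish. Moreover, $\sigma_{\Omega_1}=\sigma_{\Omega_2}$ for any Borel sets $\Omega_1\subset\Omega_2$ such that $\sigma(x,y)$, after testing in $\tau$, is integrable over $\Omega_1\times(M\setminus\Omega_1)$ and over $(\Omega_2\setminus\Omega_1)\times M$.
\end{Thm}

\begin{proof}
By~(c1) and~\eqref{balance}, for almost all $(\tau,x)$,
\begin{equation}\label{sums}
\int_M\theta(x,y)\,d\rho(y)=\frac\nu2\,\dd f(x)\,,\qquad\int_ML(x,y)\,d\rho(y)=\frac\nu2\,f(x)\,.
\end{equation}
Both integrals converge absolutely, locally uniformly in $x$, because (s1) gives $f(y)\,|\xi(x,y)|\leq g(y)$. For $Y\in C_c^\infty(\Lambda,\R^l)$, equation~\eqref{recip} shows that
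\[ j(x,y):=\big(\theta(x,y)-\theta(y,x)\big)[Y]=2\,\theta(x,y)[Y]+\int_\Lambda L(x,y)\dv Y\,d\tau\,. \]
Thus $j$ is integrable over $\Omega\times M$, and~\eqref{sums} gives $\int_Mj(x,y)\,d\rho(y)=\frac\nu2\,\dd f(x)[Y]$. We integrate this over $\Omega$. The contribution of $\Omega\times\Omega$ vanishes by anti-symmetry, so $I_\Omega=0$. By~\eqref{consequences}, also $\sigma_\Omega=0$.

Applying $\dd$ to the first equation in~\eqref{sums} gives $\int_M\sigma(x,y)\,d\rho(y)=0$ for almost all $x$. Under the stated integrability, anti-symmetry therefore yields $\sigma_{\Omega_2\setminus\Omega_1}=0$. Now use~\eqref{consequences}.
\end{proof}

In general the stress is not unique, and the value of $\sigma_{\Omega_1}$ may depend on it. The stress should be regarded as part of the state of the system. We next show that singularities away from the surface layer do no harm.

\begin{Corollary}\label{corlayer}
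In the continuous setting, let $\xi$ be the stress of Proposition~\ref{prplimit}. If $\Omega$ is relatively compact and $\L$ is Lipschitz on $\Omega\times(M\setminus\Omega)$, then $I_\Omega=0$ and $\sigma_\Omega=0$.
\end{Corollary}

\begin{proof}
We write the integrand of $I^k_\Omega[Y]$ as $2\theta^k(Y)+L^k\dv Y$. The term containing $\xi^k$ converges by Proposition~\ref{prplimit} and the uniform convergence of $\dd F^k$. The other terms contain the factor
\[ \int_{M_k\setminus\Omega}\L_k(F^kx,F^ky)\,f(y)\,d\rho(y)=e_k+\frac\nu2-\int_\Omega\L_k(F^kx,F^ky)\,f(y)\,d\rho(y)\,, \]
which converges uniformly on $\Lb\times\Omega$ to $\int_{M\setminus\Omega}\L(Fx,Fy)f(y)\,d\rho(y)$. Hence $I_\Omega=\lim I^k_\Omega=0$ by Theorem~\ref{thmcont}~(c), and $\sigma_\Omega=0$ by~\eqref{consequences}.
\end{proof}

\subsection{Example: A H\"older Continuous Lagrangian}\label{sechoelder}
Generalized gradients are also defined for functions which are not Lipschitz~\cite[Section~2.4]{clarke}. Nevertheless, Theorem~\ref{thmfield} fails for such functions.

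\begin{Prp}
For every $0<\gamma<1$ there are a locally $\gamma$-H\"older continuous Lagrangian and a minimizer with finite support for which no selection of generalized gradients satisfies~\eqref{balance}.
\end{Prp}

\begin{proof}
On $\R^2$ we define
\[ V_1(z)=\min\big(1,|z_2|^\gamma\big)+\tfrac14\sin z_1\,,\qquad V_2(z)=\min\Big(1,\big|z_2-|z_1|^{1/\gamma}\big|^\gamma\Big)\,. \]
Let $\F=\{0,1,2\}\times\R^2$. We set $\L((0,z),(i,z'))=1+V_i(z)$ for $i=1,2$ and extend symmetrically. For all other pairs we set $\L((i,z),(j,z'))=1+5\delta_{ij}$. Let $\mu$ be a normalized measure with masses $m_0,m_1,m_2$ on the three components and with restriction $\mu_0$ to the component $0$. Then
\[ \Sact(\mu)=1+5\sum_im_i^2+2\int\big(m_1V_1+m_2V_2\big)\,d\mu_0\,. \]
If all $m_i\geq\frac16$, then $m_2\geq m_1/4$. Subadditivity of $|\cdot|^\gamma$ then gives
\[ m_1V_1+m_2V_2\geq\tfrac{m_1}4\big(\min(1,|z_1|)+\sin z_1\big)\geq0\,, \]
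so $\Sact(\mu)\geq\frac83$. Otherwise $\sum_im_i^2\geq\frac13+\frac1{36}$, and the last summand of $\Sact(\mu)$ is at least $-\frac12m_0m_1\geq-\frac18$. Since $\frac5{36}>\frac18$, again $\Sact(\mu)\geq\frac83$. Thus $\rho=\frac13\sum_i\delta_{(i,0)}$ is a minimizer.

Near the origin, $V_1-\frac14\sin z_1$ depends only on $z_2$. The function $V_2$ depends only on the $C^1$-coordinate $z_2-|z_1|^{1/\gamma}$, whose differential at the origin is $dz_2$. Hence $\partial V_1(0)\subset\frac14dz_1+\R\,dz_2$ and $\partial V_2(0)\subset\R\,dz_2$. The self-interaction is constant. For the constant family $\rho_\tau=\rho$, the $dz_1$-component of~\eqref{balance} at $x=(0,0)$ therefore equals $\frac1{12}$.
\end{proof}

\section{The Setting of Causal Fermion Systems}\label{seccfs}

\subsection{General Spin Dimension}
We use the formulation in~\cite[Section~4.1.4]{K}. Thus $\Hil$ is a finite-dimensional Hilbert space, and $\F$ is the manifold of self-adjoint operators of fixed trace with $n$ positive and $n$ negative eigenvalues. Let $\lambda_1,\dots,\lambda_{2n}$ be the non-trivial eigenvalues of $xy$. The Lagrangian is
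\begin{equation}\label{Lkappa}
\L(x,y)=\sum_i|\lambda_i|^2-\Big(\frac1{2n}-\kappa\Big)\Big(\sum_i|\lambda_i|\Big)^2,
\end{equation}
where $\kappa>0$ is the fixed Lagrange multiplier of the boundedness constraint.

\begin{Prp}\label{prpcfs}
The Lagrangian~\eqref{Lkappa} is continuous. It is Lipschitz near every pair for which no non-zero value occurs more than twice among the $\lambda_i$, and zero occurs at most once. For $n=1$ it is locally Lipschitz everywhere and has the form
\begin{equation}\label{maxform}
\L=\D_0+\max(0,\D)
\end{equation}
with smooth symmetric functions $\D_0$ and $\D$.
\end{Prp}

\begin{proof}
The coefficients of $\prod_i(z-\lambda_i)$ are polynomials in the traces of powers of $xy$. This gives continuity. Under the multiplicity assumption, the polynomial splits locally into factors of degree at most two with smooth coefficients. A linear factor contributes Lipschitz terms to both sums in~\eqref{Lkappa}. For a quadratic factor $z^2-Tz+\Delta$ we have $\Delta\neq0$, and the contributions
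\[ |\lambda_1|^2+|\lambda_2|^2=\tfrac12\big(|T|^2+|T^2-4\Delta|\big)\,,\qquad|\lambda_1|+|\lambda_2|=\big(|\lambda_1|^2+|\lambda_2|^2+2|\Delta|\big)^{\frac12} \]
are Lipschitz as well.

For $n=1$, the trace $T=\tr(xy)$ is real. Moreover, $\Delta=\tr(\wedge^2x\,\wedge^2y)\geq0$, because $\wedge^2x$ and $\wedge^2y$ are negative semi-definite. The above formulas then give~\eqref{maxform} with
\begin{equation}\label{D0D}
\D_0=4\kappa\,\Delta\,,\qquad\D=\big(\tfrac12+\kappa\big)\big(T^2-4\Delta\big)\,.\qedhere
\end{equation}
\end{proof}

In particular, for compact $M$, Theorem~\ref{thmcont} applies in every spin dimension, and Theorems~\ref{thmfield} and~\ref{thmham} apply if $n=1$. For $n\geq2$, Corollary~\ref{corlayer} applies if the multiplicity condition holds along the family on the closure of $\Omega\times(M\setminus\Omega)$.

\subsection{Spin Dimension One and the Stochastic Term}
For Lagrangians of the form~\eqref{maxform}, the stress can be described explicitly. We call a pair \emph{lightlike} if $\D$ vanishes on it. In what follows, $\D_0$ and $\D$ are evaluated at $(F_\tau(x),F_\tau(y))$.

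\begin{Prp}\label{prpcone}
Consider a critical family for a Lagrangian~\eqref{maxform} in the Lipschitz-continuous setting.
\begin{itemize}
\item[(a)] The stresses are precisely the maps $\xi=D_1\D_0+\vartheta\,D_1\D$, where $\vartheta_\tau(x,y)\in[0,1]$ is measurable and symmetric in $x$ and $y$, with $\vartheta=1$ if $\D>0$ and $\vartheta=0$ if $\D<0$.
\item[(b)] If~\eqref{balance} holds, then for almost all $(\tau,x)$ and all $w$,
\begin{equation}\label{stoch}
(\tilde D_w\ell_\tau)\big(F_\tau(x)\big)=\int_{\{y\,|\,\D=0\}}\Big(\frac12-\vartheta_\tau(x,y)\Big)\,D_{1,w}\D\;f_\tau(y)\,d\rho(y)\,.
\end{equation}
\item[(c)] If $M$ is finite, then near every point of an open dense subset of $\Lambda$, equation~\eqref{balance} has a solution $\vartheta$ which is smooth in $\tau$.
\end{itemize}
\end{Prp}

\begin{proof}
(a) The generalized gradient consists of the covectors $D\D_0+\vartheta\,D\D$, with $\vartheta$ in the stated range. Where $D\D\neq0$, condition~(s1) determines $\vartheta$ uniquely, so $\vartheta$ is measurable and symmetric. At lightlike pairs with $D\D=0$ we set $\vartheta=\frac12$. Conversely, every such $\vartheta$ gives~(s2), because the gradient of a Lipschitz function of $\tau$ vanishes almost everywhere on its zero set.

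(b) The symmetric derivative $\tilde D_{1,w}\L$ is given by the formula in~(a) with $\vartheta=\frac12$ at lightlike pairs. By dominated convergence, $\tilde D_w$ commutes with the integral defining $\ell_\tau$. Subtracting~\eqref{balance} gives~\eqref{stoch}.

(c) Outside a closed nowhere dense subset of $\Lambda$, the signs of $\D$ are locally constant for all pairs. Let $W$ be an open set on which they are constant, and let $\mathcal E$ be the set of unordered lightlike pairs. On $W$, equation~\eqref{balance} is a linear system $R(\tau)\,\vartheta=b(\tau)$ for $\vartheta\in[0,1]^{\mathcal E}$ with smooth coefficients. It is solvable for almost all $\tau$ by Theorem~\ref{thmfield}, and hence for all $\tau\in W$ by compactness.

At an extreme point of the solution set, the columns of $R$ which belong to components in $(0,1)$ are linearly independent. Thus $W$ is covered by finitely many sets of the following kind: a given set of columns is independent, and there is a solution whose remaining components take given values in $\{0,1\}$. Each such set is the intersection of an open and a closed set, so its boundary is nowhere dense. The union of the interiors is therefore dense in $W$. On each interior, the solution is smooth by Cramer's rule.
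\end{proof}

If the derivatives in~\eqref{chi} can be interchanged, then $\chi^{(p)}$ is the $p$-th $\tau$-derivative of $f_\tau(x)$ times~\eqref{stoch}, with $w$ transported by $F_\tau$. In this sense, the stochastic terms measure how far the multiplier $\vartheta$ is from $\frac12$.

In the situation of~(c), our equations hold classically. Setting $A=f(x)f(y)\,D_{1,w}\D_0$ and $B=f(x)f(y)\,D_{1,w}\D$, the vector component of~\eqref{allorders} for one parameter reads
\[ \int_M\bigg(\partial_\tau^pA+\sum_{q=0}^p\binom pq\,\partial_\tau^q\vartheta\;\partial_\tau^{p-q}B\bigg)\,d\rho(y)=0\qquad\text{for all $p\geq0$.} \]
With $Z_0=f(x)\,\D_0\,f(y)$ and $Z=f(x)\,\D\,f(y)$, the density of the symplectic form is
\[ \sigma_{ij}=(\partial_{1,i}\partial_{2,j}-\partial_{1,j}\partial_{2,i})Z_0+\vartheta\,(\partial_{1,i}\partial_{2,j}-\partial_{1,j}\partial_{2,i})Z-\partial_i\vartheta\;\partial_{1,j}Z+\partial_j\vartheta\;\partial_{1,i}Z\,. \]
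The last two summands are supported on the lightlike pairs.

\section{Examples: Symmetric Derivatives Do Not Vanish Macroscopically}\label{secex}

In both examples, minimality follows from a bound by second moments. This method is due to Finster and Schiefeneder~\cite{support}; see also~\cite[Section~8.2]{BGMPV}.

\subsection{The Causal Variational Principle on the Sphere}
Let $\F=S^2$ and $\L=\max(0,\D)$ with
\[ \D(x,y)=2\beta\,(1+u)\,(2-\beta+\beta u)=2\beta\,\big(2-\beta+2u+\beta u^2\big)\,,\qquad u=\la x,y\ra\,. \]
This is the model in~\cite[Example~4.3.1]{K}, where $\beta$ is the square of the parameter used there.

\begin{Thm}\label{thmsphere}
For every $1<\beta<\frac32$ there are a family of minimizers~\eqref{family} with generator $\jv$ and a generator $\jw=(0,w)$ of rotations with the following properties.
\begin{itemize}
\item[(a)] $\chi^{(p)}(x)\neq0$ for all $p\geq1$ and all $x\in M$.
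\item[(b)] The hypothesis~\eqref{hyp} fails for every non-empty $\Omega\subset M$.
\item[(c)] For some $\Omega\subset M$, the symplectic form of\/~\cite[Section~5.5]{K} on $(\jw,\jv)$ exists and is non-zero.
\end{itemize}
\end{Thm}

\begin{proof}
Define $\phi\in(0,\frac\pi2)$ by $\sin\phi=\frac3\beta-2$. Then $\D$ changes sign at $u_0=1-\frac2\beta=-\frac13-\frac23\sin\phi$, and it is positive for $u>u_0$. For $j\in\mathbb Z_4$, let $x_j$ and $y_j$ be the points at height $(-1)^j/\sqrt3$ with azimuths $j\pi/2$ and $j\pi/2+\phi$, respectively. They form two regular tetrahedra $P$ and $P'$, and
\[ \la x_j,y_{j+m}\ra=\tfrac23\cos\big(\tfrac{m\pi}2+\phi\big)+\tfrac13(-1)^m\,. \]
This equals $u_0$ for $m=1$. All other scalar products in $P\cup P'$ are larger. Thus each point has exactly one lightlike partner, and $\L=\D$ on $P\cup P'$.

Let $\mu$ and $\mu'$ be the normalized counting measures on $P$ and $P'$. Both have mean zero and second moments $\frac13\delta_{ab}$. Hence
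\begin{equation}\label{design}
\int\D(z,y)\,d\mu(y)=\int\D(z,y)\,d\mu'(y)=4\beta-\tfrac43\beta^2\qquad\text{for all $z\in S^2$.}
\end{equation}
Every normalized measure satisfies $\iint u\geq0$ and $\iint u^2\geq\frac13$. Its action is therefore at least $\iint\D\geq4\beta-\frac43\beta^2$. We conclude that the measures
\[ \rho_\tau=t\,\mu+(1-t)\,\mu'\qquad\text{with}\qquad t=\tfrac13e^\tau \]
are minimizers, as are all their rotations. They have the form~\eqref{family} with $\rho=\rho_0$ and $F_\tau=\mathrm{id}$, where $f_\tau=e^\tau$ on $P$ and $f_\tau=\frac12(3-e^\tau)$ on $P'$. By~\eqref{design}, $\ell_\tau(z)=\int\max(0,-\D(z,y))\,d\rho_\tau(y)$.

Let $w$ generate the rotations about the vertical axis. Then
\[ D_{1,w}\D(x_j,y_{j+1})=-D_{1,w}\D(y_{j+1},x_j)=a:=\tfrac83\,\beta(\beta-1)\cos\phi>0\,. \]
Only the lightlike partner contributes to the symmetric derivative, so
\begin{equation}\label{symder}
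\tilde D_w\ell_\tau=-\frac{a\,(1-t)}8\quad\text{on $P$,}\qquad\tilde D_w\ell_\tau=\frac{a\,t}8\quad\text{on $P'$.}
\end{equation}
Since $\ell_\tau$ is affine in $t$, the derivatives in~\eqref{chi} exist and commute. We obtain
\[ \chi^{(p)}=\frac{a\,(2^p-3)}{24}\quad\text{on $P$,}\qquad\chi^{(p)}=-\frac{a\,(2^p-3)}{48}\quad\text{on $P'$,} \]
which proves~(a). Multiplying $w$ by a smooth function equal to $-1$ on $P$ and to $1$ on $P'$ makes~\eqref{symder} positive on all of $M$. This gives~(b).

The generator of the family is $\jv=(b,0)$, with $b=1$ on $P$ and $b=-\frac12$ on $P'$. By rotational invariance, the integrand of the symplectic form in~\cite{K} is
\[ b(y)\,\tilde D_{1,w}\L(x,y)-b(x)\,\tilde D_{2,w}\L(x,y)=\big(b(x)+b(y)\big)\,\tilde D_{1,w}\L(x,y)\,. \]
For $x\in P$, equation~\eqref{design} gives $\int_{P'}\tilde D_{1,w}\L(x,y)\,d\rho(y)=-\frac a{12}$. For $\Omega=P$, the surface layer integral thus equals $\frac12\cdot\frac13\cdot(-\frac a{12})=-\frac a{72}$.
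\end{proof}

In this example, \eqref{design} shows that $\vartheta\equiv1$ solves~\eqref{balance}, also for the two-parameter family which includes the rotations. The symplectic form of Theorem~\ref{thmham} therefore vanishes for every $\Omega$.

\begin{Remark}
The small size of $M$ is not the reason for the failure. Since $\tilde D_{hw}\ell=h\,\tilde D_w\ell$ for every smooth function $h$, the hypothesis~\eqref{hyp} for a single compact region forces $\tilde D_w\ell=0$ almost everywhere in that region. It leaves no room for cancellations, however large the region is.
\end{Remark}

\subsection{The Causal Action Principle}
We finally consider the causal action principle in its original form~\cite[Definition~2.1.2]{K}, with $n=1$ and $\Hil=\mathbb C^2$. The operators are $x=x_0+\vec x\cdot\vec\sigma$ with $|\vec x|\geq|x_0|$, where $\vec\sigma$ are the Pauli matrices. The action is formed with~\eqref{Lkappa} for $\kappa=0$. We impose the constraints
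\begin{equation}\label{constraints}
\rho(\F)=1\,,\qquad\int\tr x\;d\rho=2\,,\qquad\iint\big(|\lambda_1|+|\lambda_2|\big)^2\,d\rho\,d\rho\leq\frac{28}3\,.
\end{equation}

\begin{Thm}\label{thmocta}
The normalized counting measure on the six operators $1\pm\sqrt2\,\sigma_i$ minimizes the causal action under the constraints~\eqref{constraints}. Form $\ell$ with the Lagrangian~\eqref{Lkappa} on the operators of trace two. Then the EL equations~\eqref{EL} hold for $\kappa=\frac14$ and fail for $\kappa=0$. For every $\kappa>0$, the radial vector field $w=\vec x\cdot\partial_{\vec x}$ satisfies
\[ \tilde D_w\ell=16\,\kappa\qquad\text{on all of $M$.} \]
\end{Thm}

\begin{proof}
In the notation of Proposition~\ref{prpcfs},
\[ T=2\,(x_0y_0+\vec x\cdot\vec y)\,,\qquad\Delta=\big(|\vec x|^2-x_0^2\big)\big(|\vec y|^2-y_0^2\big)\,. \]
For $\kappa=0$ we have $\L=\frac12\max(0,T^2-4\Delta)$. Moreover, $(|\lambda_1|+|\lambda_2|)^2=\max(T^2,4\Delta)$.

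Consider any measure satisfying~\eqref{constraints}, and set $p=\int x_0^2\,d\rho$ and $s=\int|\vec x|^2\,d\rho$. Then $s\geq p\geq1$. The integral $\frac14\iint T^2$ is the squared Hilbert-Schmidt norm of the matrix of second moments; by truncation, these moments are finite. Therefore
\[ \frac{28}3\geq\iint T^2\geq4\Big(p^2+\frac{s^2}3\Big)\,, \]
which implies $s\leq2$. Since $\iint\Delta=(s-p)^2$, we obtain
\[ \Sact\geq2\Big(p^2+\frac{s^2}3\Big)-2\,(s-p)^2=4ps-\frac43s^2\geq4s-\frac43s^2\geq\frac83\,. \]
For the six given operators, $\Delta=1$ for all pairs, $T=6$ on the diagonal, and $T=\pm2$ otherwise. Hence~\eqref{constraints} holds and $\Sact=\frac83$, so the measure is a minimizer.

Now let $z=1+\vec z\cdot\vec\sigma$ and $q=|\vec z|^2$. By~\eqref{D0D},
\begin{equation}\label{ellocta}
\ell(z)+\frac\nu2=(2+4\kappa)\Big(1+\frac23q\Big)-2\,(q-1)+\int\max\big(0,-\D(z,y)\big)\,d\rho(y)\,.
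\end{equation}
For $\kappa=\frac14$, the first two summands add up to the constant $5$. The last summand is non-negative and vanishes on $M$, so~\eqref{EL} holds. For $\kappa=0$, take $\vec z$ parallel to $(1,1,1)$ with $q$ large. Then $\D(z,\cdot)<0$ on $M$. Thus $\int\L(z,y)\,d\rho(y)=0<\frac83$, and~\eqref{EL} fails.

Finally, let $\vec z$ move along the ray through a point of $M$. For this point and its antipode, $\D=(2+4\kappa)(\sqrt q\pm\sqrt2)^2\geq0$. For the other four points, $\D=(2+4\kappa)(2-q)$. The last summand in~\eqref{ellocta} thus equals $\frac23(2+4\kappa)\max(0,q-2)$. The symmetric $q$-derivative of~\eqref{ellocta} at $q=2$ is
\[ \tfrac23(2+4\kappa)-2+\tfrac13(2+4\kappa)=4\kappa\,. \]
Since $D_wq=4$ on $M$, the result follows.
\end{proof}

\section{Outlook}\label{secout}
The following questions remain open.
\begin{itemize}
\item For $n\geq2$, we do not know whether minimizers of the causal action can produce the obstruction of Section~\ref{sechoelder} at pairs with degenerate eigenvalues. If they cannot, the limit in Theorem~\ref{thmcont} might exist on every surface layer.
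\item Our proofs use that $\F$ is finite-dimensional. It would be desirable to extend them to the Banach manifolds of~\cite{banach}.
\item The multiplier $\vartheta$ enters the symplectic form as a dynamical variable. It would be interesting to formulate the Cauchy problem for it, and to identify it in the continuum limit.
\end{itemize}

\end{document}
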